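# Frequency window for ordered Floquet modes in a waveguide with chaotic rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an acoustic waveguide with the sound-speed perturbation $\varepsilon g(z)\sin k_zz\,\sin k_rr$, where $k_z$ and $k_r$ are large and comparable. For $k_z^{-3/2}\ll\varepsilon\ll k_z^{-1}$ we prove that the two ordered periodic rays of a resonance $1:m$ give way to an unbounded number of disordered ones. We then prove that, for most parameter values, the parabolic equation has two exact Floquet modes with an ordered $m$-peak pattern whenever the acoustic wavenumber obeys $k_z^{3/4}\varepsilon^{-1/2}\ll k_0\ll k_z^{1/2}\varepsilon^{-1}$, with a margin of an arbitrarily small power of $k_z$. The exponents at both ends are sharp for this pair of modes. Throughout the window the wave resolves the fine structure of the medium, so the recovery of order needs no smoothing of the profile.

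## I. Introduction

Rays in a range-dependent waveguide are often chaotic, and the theory of wave chaos asks how much of this disorder a field of finite wavelength inherits. The question matters in the deep ocean, where internal waves add fine vertical structure to the sound channel [1].

Kon'kov, Makarov, Sosedko and Uleysky [2] computed the Floquet modes of such a waveguide at 50, 70 and 100 Hz. Most modes were regular although the rays were strongly chaotic. Pairs of modes had a "dial-plate" pattern of eight Husimi peaks, placed at the periodic points of a resonance $1:8$ that is intact only for a much weaker perturbation. The authors attributed this to a loss of sensitivity to fine structure, and suggested describing it by a smoothed profile. Related numerical studies are Refs. [3,4]. The established criterion for smoothing, due to Hegewisch, Cerruti and Tomsovic [5], removes oscillations with $k_z>k_0\tan\alpha_{\max}$, where $\alpha_{\max}$ is the largest grazing angle.

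Several ideas that we use are known at the physical level. Shuryak [6] observed that a classically chaotic system can remain perturbative after quantization. This also occurs for driven atoms [7] and corrugated waveguides [8]. Mode coupling at a ray resonance was described in Ref. [9]. Wisniacki *et al.* [10] found numerically, for a nearly integrable map, that two states differing by $m$ quanta combine into patterns peaked on the periodic points of a resonance. On the rigorous side, Floquet eigenvalues in a dense point spectrum have been continued in the limit of vanishing coupling for a fixed operator [11]. That limit does not reach strong ray chaos. We know of no proof of the effect in Ref. [2], or of its frequency range.

We have two aims. The first is to prove that disordered rays and ordered exact Floquet modes occur at the same parameter values. The second is to find the frequencies at which the dial-plate pair exists. For example, if $\varepsilon=k_z^{-5/4}$, the window is $k_z^{11/8}\ll k_0\ll k_z^{7/4}$, whereas smoothing applies only for $k_0\lesssim k_z$.

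Section II defines the model. Section III treats the rays (Theorem 1), and Section IV the Floquet modes (Theorems 2 and 3). The Conclusion compares the results with Ref. [2]. The Appendix deals with small denominators.

## II. Model of the waveguide

Put $\hbar=1/k_0$ and $\hat p=-i\hbar\partial_z$, and measure lengths in a fixed unit. The field obeys

$$
i\hbar\,\partial_r\phi=[H_0+\varepsilon V(z)\sin k_rr]\phi,\qquad H_0=\frac{\hat p^2}{2}+U(z),\qquad V=g(z)\sin k_zz, \tag{1}
$$

on $0<z<h$, with $\phi(0)=\partial_z\phi(h)=0$. The range period is $\lambda_r=2\pi/k_r$. The functions $U,g$ are smooth on $[0,h]$, and $g>0$ inside. The only critical point of $U$ is a nondegenerate interior minimum $z_a$.

For $U(z_a)<E<\min\{U(0),U(h)\}$, let $P_E=\sqrt{2(E-U)}$ and $S_E(z)=\int^zP_E\,dz$. Let $I,\theta,\omega$ be the action, angle and cycle frequency of the unperturbed ray. Both $S_E$ and $\theta$ are measured from the upper turning point.

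Fix such an energy $\bar E$ and a slope $0<\bar v<P_{\bar E}(z_a)$. The ray has $|p|=\bar v$ at four points of its cycle. Draw short sections $z=\mathrm{const}$ through them, and call these $\Sigma_j$ in order of passage, $j$ modulo 4. Let $\tau_j(E)$ be the unperturbed range from $\Sigma_j$ to $\Sigma_{j+1}$, with the sections held fixed. We assume that at $\bar E$

$$
\frac{d\omega}{dI}\ne0,\qquad \frac{d^2\ln\omega}{dI^2}\ne0,\qquad \frac{d\tau_j}{dE}\ne0 . \tag{2}
$$

For the profile of Ref. [2], $\omega$ is a decreasing linear function of $I$, so the first two conditions hold. On the two arcs without a turning point, $\tau_j'=-\int P_E^{-3}dz<0$. On the other two, $\tau_j'$ is analytic in $\bar v$ and diverges as $\bar v\to0$. Thus (2) holds for that profile outside a discrete set of slopes.

The large parameter is the order $m$ of the resonance, or equivalently $\kappa=m\omega(\bar E)/\bar v$. For a small fixed interval $\mathcal E$ around $\bar E$, the wavenumbers range over the rectangle

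$$
\mathcal B=\{\kappa\le k_z\le\kappa+1,\quad k_r\in m\,\omega(\mathcal E)\}.
$$

The resonant energy $E_*$ and action $I_*$ are defined by $m\omega(E_*)=k_r$. From now on the sections refer to $E_*$ and $v=k_r/k_z$. Conditions (2) persist by continuity.

The values of $\varepsilon$ and $k_0$ may depend on $m$. They enter through

$$
K=\varepsilon\kappa^{3/2},\qquad \eta=\varepsilon k_0\kappa^{-1/2},\qquad q=\kappa/k_0 . \tag{3}
$$

These measure ray instability, mode coupling, and the acoustic wavelength relative to the fine structure. Note that $\hbar\kappa^2=K/\eta$. Limits refer to $m\to\infty$, and estimates are uniform on $\mathcal B$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such constants.

We use the standard WKB results [12] for the normalized modes $H_0\phi_j=E_j\phi_j$, $j=0,1,\dots$, with $E_j$ near $\mathcal E$:

$$
I(E_j)=\hbar(j+\tfrac12)+O(\hbar^2),\qquad
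\phi_j=\frac{N_j}{\sqrt{P_j}}\cos\Big(\frac{S_j}{\hbar}-\frac\pi4\Big)+O(\hbar). \tag{4}
$$

Here $P_j=P_{E_j}$, $S_j=S_{E_j}$ and $N_j^2=2\omega/\pi+o(1)$. The second formula holds on compact sets between the turning points. Near the boundaries $\phi_j$ is exponentially small. We also use stationary phase and van der Corput's lemma [13].

## III. Ray dynamics

Rays obey $\dot z=p$, $\dot p=-U'-\varepsilon V'\sin k_rr$, where the dot means $d/dr$.

First let $\varepsilon\to0$ with everything else fixed. The perturbation averaged along the resonant ray with initial angle $\theta$ is proportional to $V_m\sin m\theta$, where $V_m$ is the $m$th Fourier coefficient of $V(z(I_*,\theta))$. This coefficient is a nonzero analytic function of $k_z$. Away from its zeros, exactly two periodic rays bifurcate from the resonant curve, one elliptic and one hyperbolic [14]. Their Poincaré points tend to

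$$
I=I_*,\qquad \sin m\theta=\pm1 . \tag{5}
$$

These are the ordered orbits.

In the rest of this section we assume $K\to\infty$ and $\varepsilon\kappa\to0$. The mechanism is scattering on resonance [2,15], and we need its map with error bounds. Put $\Delta=\varepsilon\kappa^{1/2}=K/\kappa$ and $\psi^\pm=k_zz\pm k_rr$. The energy $E=p^2/2+U$ satisfies

$$
\dot E=\tfrac12\varepsilon k_z\,p\,g\,(\sin\psi^--\sin\psi^+)+O(\varepsilon),\qquad \dot\psi^\pm=k_z(p\pm v). \tag{6}
$$

Let a ray leave $\Sigma_j$ at range $r_j$ with $E=E_*+\Delta y_j$ and bounded $y_j$. The perturbing force is $O(\varepsilon\kappa)$. The ray therefore stays within $o(1)$ of the unperturbed one until it crosses $\Sigma_{j+1}$, at range $r_{j+1}$.

Near the sections $\ddot\psi^\pm=-k_z(U'+o(1))$, with $U'\neq0$. Elsewhere $|\dot\psi^\pm|\ge c\kappa$ and $|\ddot\psi^\pm|\le C\kappa$. Van der Corput's lemma gives $E-E_*=O(\Delta)$ on the whole arc. Hence $|p|-v=o(\kappa^{-1/2})$ at both ends, and $|\dot\psi^\pm|\ge c\kappa s$ at a distance $s\ge\kappa^{-1/2}$ from the nearer end.

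By integration by parts, the region $s\ge Y\kappa^{-1/2}$ contributes $O(\Delta/Y)$ to the integral of (6). For bounded $x=\kappa^{1/2}(r-r_j)$, the resonant phase is $\psi(r_j)-U'x^2/2+o(1)$. Let $m\to\infty$ and then $Y\to\infty$. Each side of the crossing contributes half a Fresnel integral, namely $\Delta[s_j(r_j)+o(1)]$, where

$$
s_j(r)=a_j\sin(k_rr+\varphi_j),\qquad a_j=vg\sqrt{\frac{\pi}{8|U'|}}\,\bigg|_{\Sigma_j}.
$$

The phases $\varphi_j$ do not depend on the ray.

To find the length of the arc, let $t(z,p)$ be the unperturbed range elapsed since $\Sigma_j$. Then $\dot t=1-\varepsilon V'\sin(k_rr)\,\partial_pt$. Since $t$ vanishes on $\Sigma_j$, we have $\partial_pt=O(|r-r_j|)$. The same integration by parts shows that the correction integrates to $O(\varepsilon\ln\kappa)=o(\Delta)$ over the first half of the arc. On the second half, use the range remaining to $\Sigma_{j+1}$. These two functions sum to $\tau_j(E)$, so

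$$
\begin{aligned}
r_{j+1}&=r_j+\tau_j(E_*)+\Delta\,\tau_j'(E_*)\,[y_j+s_j(r_j)+o(1)],\\
y_{j+1}&=y_j+s_j(r_j)+s_{j+1}(r_{j+1})+o(1).
\end{aligned} \tag{7}
$$

The remainders are continuous in $(r_j,y_j)$ and uniformly small for bounded $y_j$.

We solve (7) by the anti-integrable method [16]. Choose any sequence of upward zeros $\rho_j$ of $s_j$, $j\in\mathbb Z$, whose offsets $\rho_{j+1}-\rho_j-\tau_j(E_*)$ have modulus at most $6c_1\Delta$. Seek $r_j$ within $\lambda_r/4$ of $\rho_j$, and parametrize it by $\xi_j=s_j(r_j)$. Put

$$
d_j=\frac{r_{j+1}-r_j-\tau_j(E_*)}{\Delta\,\tau_j'(E_*)},\qquad |d_j|\le C(c_1+K^{-1}).
$$

Then (7) is equivalent to

$$
2y_j=d_j+d_{j-1}+o(1),\qquad 2\xi_j=d_j-d_{j-1}+o(1).
$$

For small fixed $c_1$, these equations define a continuous map of the product of the squares $|y_j|,|\xi_j|\le\min_i a_i$ into itself. The Schauder–Tychonoff theorem gives a true ray for every chosen sequence. If $\rho_{j+4}=\rho_j+m\lambda_r$, Brouwer's theorem gives a ray that closes after one cycle and $m$ periods.

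To count these, fix $\rho_0$ and take the first three offsets in $[c_1\Delta,2c_1\Delta]$. There are at least $cK$ choices for each, and different choices give different orbits. The fourth offset is minus their sum, so all $|d_j|\ge c$.

Inside an arc, $E=E_*+\Delta(d_j+o(1))$. The direct contribution of the perturbing force to $m\theta$ integrates there to $O(\varepsilon\kappa)$. Up to this error, $m\theta-k_rr$ rotates at a rate of order $K$ that is constant to relative accuracy $o(1)$. It makes an unbounded number of turns, in steps $O(K/\kappa)\to0$ per period. Hence $m\theta$ equidistributes modulo $2\pi$ over the Poincaré points.

Without the closing condition, there are at least $(cK)^{4N}$ sequences over $N$ cycles, which take at most $N(m+CK)$ periods. At the first index where two sequences differ, the rays are separated in depth by at least $c\lambda_r$, independently of $N$. This bounds the topological entropy from below. We have proved the following.

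**Theorem 1.** *Let $K\to\infty$ and $\varepsilon\kappa\to0$. For large $m$ and every point of $\mathcal B$, there are at least $cK^3$ periodic rays of type $1:m$ with $E-E_*=O(\Delta)$. On each of them $m\theta$ is asymptotically equidistributed, in contrast with (5). The $m$th iterate of the Poincaré map has topological entropy at least $4\ln K-C$.*

## IV. Floquet modes

We seek Floquet modes in the form

$$
u=e^{-i\lambda r/\hbar}\sum_{l\in\mathbb Z}i^lw_l(z)e^{-ilk_rr},\qquad \Phi(z)=u(z,0).
$$

Equation (1) becomes $\mathcal Hw=\lambda w$, where

$$
(\mathcal Hw)_l=(H_0-l\hbar k_r)w_l+\tfrac12\varepsilon V(w_{l+1}+w_{l-1}). \tag{8}
$$

We call $l$ the layer, and write $\mathcal H=\mathcal D+\mathcal V$ for the two terms. Throughout this section $q\to0$.

Let $\nu_j=(E_{j+m}-E_j)/\hbar$ for $E_j$ near $\mathcal E$. By (2) and (4), this sequence is monotone with steps $\asymp q$. Define the *resonant pair* $(n,n+m)$ by minimizing $|\nu_n-k_r|$. The index $n$ is constant on intervals of $k_r$ of length $\asymp q$, which we call cells. The detuning and mean action of the pair are

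$$
D=\hbar(\nu_n-k_r)=O(\hbar q),\qquad \hbar\Big(n+\frac{m+1}2\Big)=I_*+O(\hbar+q^2). \tag{9}
$$

**Matrix elements.** Let $E_j,E_k$ be near $\mathcal E$, with $(E_k-E_j)/q$ near $\bar v$. Let $\zeta_1<\zeta_2$ be the depths where $P_k-P_j=q$. We claim that

$$
V_{jk}=\kappa^{-1/2}\sum_{i=1,2}A_i\sin[(k_z-\kappa)\zeta_i+\chi_i]+O(\kappa^{-1}),\qquad
A_i=\frac{\omega\,g(\zeta_i)}{\sqrt{2\pi|U'(\zeta_i)|}}+o(1), \tag{10}
$$

where $A_i$ and $\chi_i$ do not depend on $k_z$.

Write $V_{jk}=\operatorname{Im}\langle\phi_k,e^{i\kappa z}G\phi_j\rangle$ with $G=ge^{i(k_z-\kappa)z}$. Put $p_0=(E_k-E_j)/q-q/2$, so that $P_j(\zeta_i)=p_0$. Split $G$ smoothly into a part near the boundaries, a part near the $\zeta_i$, and a remainder $G_0$. The first part contributes an exponentially small amount.

The remainder covers the turning points. Define

$$
B=\frac{G_0}{2(E_j-U)-p_0^2}\,(\hat p+p_0),
$$

whose coefficient is smooth. Then

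$$
0=\langle\phi_k,(H_0-E_k)e^{i\kappa z}B\phi_j\rangle
=\langle\phi_k,e^{i\kappa z}\{[H_0,B]+q(\hat p-p_0)B\}\phi_j\rangle .
$$

In $L^2$ we have $[H_0,B]\phi_j=O(\hbar)$ and $(\hat p-p_0)B\phi_j=G_0\phi_j+O(\hbar)$. Thus $G_0$ contributes $O(\hbar/q)=O(\kappa^{-1})$.

Near the $\zeta_i$, insert (4). Only the phase $\kappa[z-(S_k-S_j)/q]$ is stationary. The bracket has uniformly bounded derivatives, and its second derivative at $\zeta_i$ is $-U'/p_0^2+o(1)$. Stationary phase gives (10).

**Isolation of the pair.** Fix $0<\sigma<1/2$ and assume

$$
K\ge1,\qquad q\le\kappa^{-\sigma},\qquad \eta\le\kappa^{-\sigma}. \tag{11}
$$

Then $\kappa^{-2}\le\hbar\le\kappa^{-1}$ and $\varepsilon\to0$. Put $\delta=\kappa^{-\sigma/4}$, and let $L$ be a large integer depending only on $\sigma$. Call a cell *good* for a given $k_z$ if, throughout the cell,

$$
\operatorname{dist}(E_n+l\hbar k_r,\operatorname{spec}H_0)\ge\hbar\delta\quad(|l|\le2L,\ l\ne0,1),\qquad
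|V_{n,n+m}|\ge\delta\kappa^{-1/2}. \tag{12}
$$

To estimate how often the first condition fails, regard $E$ as a function of the action $x$ and set

$$
F_l(x)=\hbar^{-1}\Big\{I\big(E(x)+l[E(x+m\hbar)-E(x)]\big)-x\Big\}.
$$

By (4) and (9), the condition holds if each $F_l(\hbar(n+\frac12))$ is at least $C\delta$ from the integers. Taylor expansion in $m\hbar$ gives

$$
F_l'(x)=-\tfrac12l(l-1)\,m^2\hbar\,[(\ln\omega)''+O(q)].
$$

Hence $|F_l'|\asymp\hbar\kappa^2\ge1$. The excluded $x$ form $O(\hbar\kappa^2)$ intervals of total length $O(\delta)$. They contain a fraction $O(\delta+q^2)$ of the quantized actions, and so of the cells.

For the second condition, consider the sum in (10) as a function of $k_z$. Its four frequencies $\pm\zeta_i$ are uniformly separated. By the Vandermonde determinant, at every point one of its derivatives of order at most three exceeds $c$ in modulus. Its derivatives are also bounded. It is therefore smaller than $2\delta$ only on a set of length $O(\delta^{1/3})$. Good cells thus fill a fraction $1-O(\delta^{1/3})$ of $\mathcal B$.

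**Reduction to two modes.** Take a good cell and $|\lambda-E_n|\le\hbar\delta/2$. Restrict (8) to any block of consecutive layers within $|l|\le2L$. Let $\Pi$ project onto $\phi_n$ in layer 0 and $\phi_{n+m}$ in layer 1. Put $Q=1-\Pi$ and $R=Q|\mathcal D-\lambda|^{-1/2}Q$.

Call a level $k$ in layer $l$ *near* if $|E_k-E_n-l\hbar k_r|\le cq$, with $c$ small, and *far* otherwise. By (4) and (12),

$$
\sum_{\rm near}R_{kk}^2\le\frac C\hbar\Big(\frac1\delta+\ln\kappa\Big)\le\frac{C}{\hbar\delta},\qquad \|R_{\rm far}\|^2\le\frac Cq .
$$

Between near levels of adjacent layers, (10) gives $|V_{jk}|\le C\kappa^{-1/2}$. Use the Hilbert–Schmidt norm for that part and $\|V\|\le C$ for the rest. Since $\varepsilon\kappa^{-1/2}=\hbar\eta$,

$$
\begin{aligned}
\|R\mathcal VR\|&\le C\varepsilon\Big[\frac{\kappa^{-1/2}}{\hbar\delta}+\frac1{\sqrt{\hbar\delta q}}+\frac1q\Big]\le\frac{C\eta}\delta,\\
\|R\mathcal V\Pi\|&\le C\varepsilon\Big[\frac{\kappa^{-1/2}}{\sqrt{\hbar\delta}}+\frac1{\sqrt q}\Big]\le C\eta\sqrt{\frac\hbar\delta}.
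\end{aligned} \tag{13}
$$

These bounds allow $\varepsilon$ to be much larger than the level spacing $\hbar$.

The inverse $\mathcal G=[Q(\mathcal H-\lambda)Q]^{-1}$ is now given by a convergent Neumann series. Each factor $\mathcal V$ changes the layer by one, so

$$
\|\mathcal G_{ll'}\|\le C(\hbar\delta)^{-1}(C\eta/\delta)^{|l-l'|}. \tag{14}
$$

On the block $|l|\le L$, eliminate $Qw=-\mathcal G\mathcal V\Pi w$. This leaves $[M-\Xi(\lambda)]\Pi w=\lambda\Pi w$, where

$$
M=\begin{pmatrix}E_n&\frac12\varepsilon V_{n,n+m}\\ \frac12\varepsilon V_{n,n+m}&E_n+D\end{pmatrix},\qquad \Xi=\Pi\mathcal V\mathcal G\mathcal V\Pi .
$$

By (13), $\|\Xi\|\le C\hbar\eta^2/\delta$ and $\|Qw\|\le C(\eta/\delta)\|w\|$. Also $\Xi'(\lambda)\ge0$ and $\|M-E_n\|+\|\Xi\|=o(\hbar\delta)$. Each ordered eigenvalue of $M-\Xi(\lambda)$ therefore equals $\lambda$ exactly once in our interval.

The eigenvalues of $M$ are at least $\hbar\eta\delta$ apart. The ratio of $\|\Xi\|$ to this gap is $O(\eta/\delta^2)=O(\kappa^{-\sigma/2})$. So the block has two simple eigenvalues, each isolated by at least $\kappa^{-3}$. Their eigenvectors are within $O(\kappa^{-\sigma/2})$ of those of $M$.

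The Appendix continues both to exact Floquet modes. This changes the eigenvalues and the functions $\Phi$ by $O(\kappa^{-10})$, and discards a fraction $O(\kappa^{-2})$ of the cell.

It remains to diagonalize $M$. If $\eta\ge\kappa^\sigma q$, the ratio of detuning to coupling is $O(q/\eta\delta)=O(\kappa^{-3\sigma/4})$. If $\eta\le\kappa^{-\sigma}q$, discard the fraction $O(\delta)$ of each cell where $|D|<\hbar q\delta$. The inverse ratio is then $O(\kappa^{-3\sigma/4})$.

The same argument applies to a single fixed mode $\phi_j$, with $\Pi$ of rank one. It needs only the first condition in (12), with $E_j$ in place of $E_n$ and $0<|l|\le2L$. As $k_r$ varies, $E_j+l\hbar k_r$ moves linearly through levels with spacing $\asymp\hbar$. If the range of $k_r$ is cut into intervals of length $q$, the condition fails in a fraction $O(\delta)$ of them. We obtain the main result.

**Theorem 2.** *Assume (11). Each statement below holds on a fraction $1-O(\kappa^{-\sigma/12})$ of $\mathcal B$, with errors measured in $L^2$.*

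*(a) If $\eta\ge\kappa^\sigma q$, so that*

$$
\kappa^{3/4+\sigma/2}\,\varepsilon^{-1/2}\le k_0\le\kappa^{1/2-\sigma}\,\varepsilon^{-1}, \tag{15}
$$

*then Eq. (1) has two exact Floquet modes*

$$
\Phi_\pm=\frac{\phi_n\pm i\phi_{n+m}}{\sqrt2}+O(\kappa^{-\sigma/2}). \tag{16}
$$

*Their values of $\lambda$ differ by $\varepsilon|V_{n,n+m}|\,[1+O(\kappa^{-\sigma/2})]$.*

*(b) If $\eta\le\kappa^{-\sigma}q$, the pair does not mix. There are exact Floquet modes with distinct multipliers within $O(\kappa^{-\sigma/2})$ of $\phi_n$ and of $\phi_{n+m}$.*

*(c) Any given $\phi_j$ with $E_j\in\mathcal E$ is within $O(\kappa^{-\sigma/2})$ of an exact Floquet mode. Here the exceptional set depends on $j$.*

The number of principal components, $\Gamma=(\sum_j|\langle\phi_j,\Phi\rangle|^4)^{-1}$, tends to 2 in (a) and to 1 in (b) and (c). The hypotheses of Theorems 1 and 2(a) hold together for $\varepsilon=\kappa^{-s}$ with any $1<s<3/2$, small $\sigma$, and $k_0$ in (15).

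**Husimi peaks.** The Husimi function is $W_h[f]=|\mathcal Tf|^2$, where

$$
\mathcal Tf(z,p)=(2\pi\Delta_z^2)^{-1/4}\int f(z')\exp\Big[-ik_0p(z'-z)-\frac{(z'-z)^2}{4\Delta_z^2}\Big]dz' .
$$

The map $\mathcal T$ is an isometry for the measure $k_0\,dz\,dp/2\pi$. Choose $k_0^{-1}\ll\Delta_z\ll\kappa^{-1}$. Between the turning points of $\phi_n$, define

$$
\tilde\theta(z,p)=\operatorname{sgn}(p)\,\frac{S_{n+m}(z)-S_n(z)}{m\hbar},
$$

and put $\tilde\theta=0$ elsewhere.

Cut off small fixed neighborhoods of the turning points and the regions beyond them. By (4), this loses an arbitrarily small norm. What remains of $\phi_n$ is a sum of two traveling waves. The corresponding waves of $\phi_{n+m}$ differ from them by the factors $e^{\pm i(S_{n+m}-S_n)/\hbar}$, up to $o(1)$.

These factors have derivatives $O(\kappa)$, and Plancherel's identity gives $\|\mathcal T(Ff)-F\mathcal Tf\|\le\Delta_z\|F'\|_\infty\|f\|$. They can therefore be taken outside $\mathcal T$. The transforms of the two waves concentrate in $p>0$ and $p<0$, because the momentum blur $\hbar/\Delta_z$ tends to zero. Hence $\mathcal T\phi_{n+m}=e^{im\tilde\theta}\mathcal T\phi_n+o(1)$.

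Finally, (9) gives $m\tilde\theta=m\theta+O(q+\kappa^3/k_0^2)$ away from the turning points. Here $\theta$ is the angle on the resonant ray at the same depth and sign of $p$. This proves:

**Corollary.** *The modes (16) satisfy*

$$
\frac{k_0}{2\pi}\iint\Big|W_h[\Phi_\pm]-(1\mp\sin m\tilde\theta)\,W_h[\phi_n]\Big|\,dz\,dp\to0 .
$$

*In this mean sense they form two interlaced chains of $m$ peaks with full contrast. If also $k_0\gg\kappa^{3/2}$, then $\tilde\theta$ may be replaced by $\theta$, and the two chains lie on the ordered elliptic and hyperbolic points (5).*

**The upper end of the window.** Part (b) shows that (16) fails below the window. We now show that it also fails when $\eta$ is no longer small. Assume

$$
K\ge1,\qquad \eta\ge\eta_0>0,\qquad \eta\,\varepsilon\kappa\ln\kappa\to0 . \tag{17}
$$

Then $q$, $\eta\kappa^{-1/2}$ and $\hbar^2\kappa^3=(\varepsilon\kappa/\eta)^2$ all tend to zero. The idea is that one resonant depth acts as a phase grating, which scatters part of the wave out of the pair.

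Write $P=P_n$ and choose $z_*$ with $P(z_*)=v$. Put $t(z)=\int_{z_*}^zdz/P$ and $\psi=k_r(r-t)$. Let $[z_-,z_+]$ be the interval $|t|\le5\ell$, with $\ell$ small and fixed. Take a smooth nonzero $\chi\ge0$ supported in $[-\ell,\ell]$, and define the test wave

$$
f=\chi(r-t)\,P^{-1/2}e^{i(S_n-E_nr)/\hbar}\alpha(z,\psi).
$$

The envelope is $2\pi$-periodic in $\psi$ and solves

$$
i\alpha_z=-\beta\alpha_{\psi\psi}+\varepsilon k_0P^{-1}V\sin(\psi+k_rt)\,\alpha,\qquad \beta=\frac{\hbar k_r^2}{2P^3}. \tag{18}
$$

Let $\Psi$ be a unit vector in the span of $\phi_n,\phi_{n+m}$. Insert (4) and expand $P_{n+m}$ to second order in $E_{n+m}-E_n$. For bounded $r$, the downgoing part of $e^{-iH_0r/\hbar}\Psi$ equals $\frac12N_nP^{-1/2}e^{i(S_n-E_nr)/\hbar}[\alpha^0+o(1)]$, where

$$
\alpha^0=b_0+b_1\exp\Big(-i\psi-i\int_{z_*}^z\beta\,dz\Big),\qquad |b_0|^2+|b_1|^2=1 .
$$

This solves the free equation, that is, (18) without its last term. We take $\alpha=\alpha^0$ at $z_-$.

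On each side of $z_*$ write $\alpha=e^{-i\Theta}\tilde\alpha$. Here $\Theta$ is the integral of $\varepsilon k_0P^{-1}V\sin(\psi+k_rt)$ over $z$, starting from the endpoint $z_\pm$ on that side. It is a sinusoid in $\psi$, and van der Corput's lemma bounds its amplitude by

$$
\vartheta(z)=\frac{C\eta}{1+\kappa^{1/2}|z-z_*|},\qquad \int\beta\vartheta\,dz=O(\varepsilon\kappa\ln\kappa).
$$

At $z_*$ the function $\tilde\alpha$ is multiplied by $e^{-iX\sin(\psi+\varphi)}$ for some $\varphi$. Stationary phase gives

$$
X=\varepsilon k_0\,g(z_*)\sqrt{\frac{\pi}{2k_z|U'(z_*)|}}\,[1+o(1)]\asymp\eta . \tag{19}
$$

Elsewhere $i\tilde\alpha_z=-\beta(\partial_\psi-i\Theta_\psi)^2\tilde\alpha$, and the operator on the right is symmetric in $L^2(d\psi/2\pi)$. Commuting it with $\partial_\psi^j$ shows that, for each fixed $k$, the norm $\sum_{j\le k}\eta^{-j}\|\partial_\psi^j\tilde\alpha\|$ grows at a relative rate at most $C\beta\vartheta$. Hence $\|\partial_\psi^j\alpha\|\le C_j\eta^j$. By Duhamel's formula, $\tilde\alpha$ follows the free equation on each side with error $O(\eta\int\beta\vartheta\,dz)=o(1)$.

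For $|t|\ge\ell$ we have $\vartheta=o(1)$. Free evolution preserves inner products in $\psi$. Averaging $e^{iX\sin(\psi+\varphi)}|\alpha^0|^2$ over $\psi$ gives $J_0(X)+iyJ_1(X)$, with Bessel functions $J_0,J_1$ and a real $y$ satisfying $|y|\le2|b_0b_1|\le1$. Therefore

$$
\langle\alpha,\alpha^0\rangle_\psi=
\begin{cases}1+o(1),&t\le-\ell,\\ J_0(X)+iyJ_1(X)+o(1),&t\ge\ell.\end{cases} \tag{20}
$$

Next, substitute $f$ into (1) and divide by $\hbar$. By (18), the residual is bounded by

$$
C\hbar\,\big(|\alpha_{zz}|+\kappa|\alpha_{z\psi}|+|\alpha_z|+\kappa|\alpha_\psi|+|\alpha|\big).
$$

Equation (18) and the derivative bounds give

$$
\|\alpha_z\|\le C\eta\kappa^{1/2},\qquad \|\alpha_{z\psi}\|\le C\eta^2\kappa^{1/2},\qquad \|\alpha_{zz}\|\le C(\eta^2\kappa+\eta\kappa^{3/2}).
$$

The residual is thus $O(\hbar\eta^2\kappa^{3/2})=O(\eta\varepsilon\kappa)=o(1)$ in $L^2(dz\,dr)$. Choose a multiple $r_0$ of $\lambda_r$ in $[2\ell,3\ell]$. For any normalized solution $u$ of (1), the product $\langle f,u\rangle$ varies by $o(1)$ on $[-r_0,r_0+\lambda_r]$.

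Let $u$ be a Floquet mode with $\|\Phi-\Psi\|=d$. Over one period the perturbation changes a solution by $O(\varepsilon k_0\lambda_r)=o(1)$. For $0\le r\le\lambda_r$, the field $u(\pm r_0+r)$ is therefore within $d+o(1)$ of $e^{-iH_0r/\hbar}\Psi$, up to a constant phase.

Average $\langle f,u\rangle$ over each of these two periods, which amounts to averaging over $\psi$. The upgoing part contributes $O(\hbar\eta\kappa)+o(1)=o(1)$, by integration by parts in $z$. The support of $f$ lies in $t\le-\ell$ at $-r_0$ and in $t\ge\ell$ at $r_0$. The two averages are then $\frac12N_n\int\chi$ times the two values in (20), up to phases and errors $Cd+o(1)$. Comparing their moduli proves:

**Theorem 3.** *Assume (17). At every point of $\mathcal B$, each normalized Floquet mode $\Phi$ and each unit vector $\Psi$ in the span of $\phi_n,\phi_{n+m}$ satisfy*

$$
\|\Phi-\Psi\|\ge c\Big[1-\sqrt{J_0^2(X)+J_1^2(X)}\Big]-o(1).
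$$

Since $(J_0^2+J_1^2)'=-2J_1^2/X$ and $X\ge c\eta_0$, the right side stays bounded away from zero. The upper exponent in (15) cannot be improved.

## V. Conclusion

Ray disorder is governed by $K=\varepsilon k_z^{3/2}$, and the coupling of normal modes by $\eta=\varepsilon k_0k_z^{-1/2}$. The first can diverge while the second vanishes. Most normal modes then survive as Floquet modes, and in the window (15) the resonant pair forms two dial-plate modes.

This establishes the effect found in Ref. [2] in an asymptotic regime, by a mechanism different from the one proposed there. In the window $k_z/k_0\to0$, so the filter of Ref. [5] would leave the perturbation in place. The amplitudes $A_i$ in (10) are independent of frequency to leading order, so the fine structure is not attenuated. The modes resemble those of a weaker perturbation because the eigenvectors of a resonant two-level system do not depend on the coupling strength. Their splitting still carries the full $\varepsilon$.

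For the waveguide of Ref. [2], $m=8$ and $I_*\approx0.0475$ km. At 50, 70 and 100 Hz the resonant pairs are $(5,13)$, $(9,17)$ and $(15,23)$. Formula (19) at the upper resonant depth gives $X\approx0.25$, $0.35$ and $0.50$. These values are consistent with the regular modes reported at the two lower frequencies and the weak irregularity at the highest. They are only indicative, since asymptotic theorems do not certify the case $m=8$.

The results have further limits. Theorem 1 gives topological chaos, not a chaotic sea of positive area. Theorem 2 excludes a small set of parameters, and its Corollary is not pointwise. Theorem 3 excludes the resonant pair only in the range (17), and does not describe the modes that replace it.

## Appendix

We continue an eigenvector of the block $|l|\le L$ to all layers. The method is a multiscale induction in the spirit of Ref. [17], with sparse barriers as in Ref. [18].

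Fix $k_z$ and a good cell, whose length is $\asymp q\ge\kappa^{-1}$. Set

$$
L_0=L,\quad L_1=\lceil\kappa^{20}\rceil,\quad \gamma_0=\kappa^{-3};\qquad L_{j+1}=L_j^2,\quad \gamma_j=L_j^{-6}\quad(j\ge1).
$$

Let $\mathcal H_j$ be the restriction of (8) to $|l|\le L_j$. Let $\mathcal H_j^\pm$ be its restrictions to $L_j<\pm l\le L_{j+1}$. All have discrete spectrum.

**Barriers.** We need the following property.

(B$_j$) *Every unit eigenvector of $\mathcal H_j$ or $\mathcal H_{j+1}$ with $|\lambda-E_n|\le\hbar\delta/2$ has norm at most $L_{j+1}^{-10}$ in the layers $|l|=L_j,\,L_j+1$.*

For $j=0$, apply (14) to the blocks $2\le\pm l\le L$ or $2\le\pm l\le2L$, treating the adjacent layers as sources. The resulting bound is $C\kappa^3(C\kappa^{-3\sigma/4})^{L-2}$. This gives (B$_0$) for large fixed $L$.

For $j\ge1$, require

$$
\operatorname{dist}(E_n+l\hbar k_r,\operatorname{spec}H_0)\ge2L_j^{1/4}\qquad\text{for }\big||l|-L_j\big|\le100. \tag{A1}
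$$

In these layers (8) gives $\|w_l\|\le L_j^{-1/4}\max\|w_{l\pm1}\|$. A hundred iterations give (B$_j$).

For negative $l$, condition (A1) is automatic. For positive $l$, use the min–max estimate

$$
E_k=\frac{[\pi\hbar(k+\frac12)]^2}{2h^2}+O(1).
$$

At most $C(1+\sqrt{lq})$ levels can violate (A1) within the cell. Each excludes an interval of length $O(l^{-3/4}/\hbar)$. Thus (A1) removes at most $L_j$ intervals, of total relative length $O(\kappa^3L_j^{-1/4})$.

**Induction.** Suppose the retained $k_r$ form at most $L_j^6$ intervals, on which (B$_j$) holds. Suppose that on each interval $\mathcal H_j$ has a smooth simple eigenvalue $\lambda_j=E_n+o(\hbar\delta)$, isolated by $\gamma_j$. Assume its unit eigenvector $w^{(j)}$ has mean layer index $|\langle l\rangle|\le2$. Section IV provides all this for $j=0$, with $|\langle l\rangle|\le1+o(1)$.

By the Hellmann–Feynman formula, $|d\lambda_j/dk_r|\le2\hbar$. By min–max, each ordered eigenvalue of $\mathcal H_j^\pm$ is monotone in $k_r$, with speed at least $\hbar L_j\ge3\hbar$. At most $C\hbar^{-1}L_{j+1}^{3/2}\le L_{j+1}^2$ of them ever lie below $E_n+1$.

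Remove the $k_r$ for which one of these eigenvalues is within $3\gamma_{j+1}$ of $\lambda_j$. Each removes at most one subinterval from each retained interval, of length at most $6\gamma_{j+1}/\hbar$. Since $L_j^6\le L_{j+1}^3$, the relative loss is $O(\kappa^3/L_{j+1})$. Impose also (A1) at scale $j+1$. At most $L_{j+1}^6$ intervals remain.

By (B$_j$), $\|(\mathcal H_{j+1}-\lambda_j)w^{(j)}\|\le L_{j+1}^{-10}$. So $\mathcal H_{j+1}$ has an eigenvalue $\lambda_{j+1}$ within this distance of $\lambda_j$.

Take any unit eigenvector of $\mathcal H_{j+1}$ whose eigenvalue is within $2\gamma_{j+1}$ of $\lambda_j$. Split it into its central and two outer parts. By (B$_j$), they solve the eigenvalue equations of $\mathcal H_j$ and $\mathcal H_j^\pm$ with errors at most $L_{j+1}^{-10}$. The outer parts then have norm at most $L_{j+1}^{-10}/\gamma_{j+1}=L_{j+1}^{-4}$. The same bound holds for the central component orthogonal to $w^{(j)}$.

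Two orthogonal vectors cannot both be this close to the line through $w^{(j)}$. Thus $\lambda_{j+1}$ is simple, isolated by $\gamma_{j+1}$, and smooth in $k_r$. With a suitable phase,

$$
\|w^{(j+1)}-w^{(j)}\|\le CL_{j+1}^{-4}. \tag{A2}
$$

The mean layer index changes by $O(L_{j+1}^{-3})$. These changes sum to $o(1)$, and those of $\lambda_j$ sum to $O(\kappa^{-10})$. This closes the induction.

The total fraction removed is $O(\kappa^3L_1^{-1/4})=O(\kappa^{-2})$. By (A2), $w^{(j)}$ converges in the norm $\sum_l(1+|l|)\|w_l\|$, to a limit within $O(\kappa^{-10})$ of $w^{(0)}$. Since $H_0$ is closed, the limit solves (8). Its Fourier series converges together with its range derivative, and so defines an exact Floquet mode of (1).

## References

1. A. L. Virovlyansky, D. V. Makarov, and S. V. Prants, Phys. Usp. **55**, 18 (2012).
2. L. E. Kon'kov, D. V. Makarov, E. V. Sosedko, and M. Yu. Uleysky, Phys. Rev. E **76**, 056212 (2007); arXiv:1403.4431.
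3. D. V. Makarov, L. E. Kon'kov, and M. Yu. Uleysky, J. Sib. Fed. Univ. Math. Phys. **3**, 336 (2010).
4. D. V. Makarov, L. E. Kon'kov, M. Yu. Uleysky, and P. S. Petrov, arXiv:1203.5167.
5. K. C. Hegewisch, N. R. Cerruti, and S. Tomsovic, J. Acoust. Soc. Am. **117**, 1582 (2005).
6. E. V. Shuryak, Sov. Phys. JETP **44**, 1070 (1976).
7. G. Casati, I. Guarneri, and D. L. Shepelyansky, IEEE J. Quantum Electron. **24**, 1420 (1988).
8. A. Iomin and Yu. Bliokh, arXiv:0706.0307.
9. A. L. Virovlyansky and G. M. Zaslavsky, Phys. Rev. E **59**, 1656 (1999).
10. D. A. Wisniacki, M. Saraceno, F. J. Arranz, R. M. Benito, and F. Borondo, arXiv:1105.1461.
11. P. Duclos, P. Šťovíček, and M. Vittot, arXiv:physics/9712006.
12. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chaps. 6, 11 and 13.
13. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
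14. J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Chap. 4.
15. A. I. Neishtadt, Proc. Steklov Inst. Math. **250**, 183 (2005).
16. S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
17. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).
18. B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).
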